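\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,array}
\usepackage{natbib}
\usepackage[hidelinks]{hyperref}
\newcommand{\Prob}{\mathbb P}
\newcommand{\Expect}{\mathbb E}
\newcommand{\barPhi}{\overline\Phi}
\newcommand{\one}{\mathbf 1}
\newcommand{\FDR}{\operatorname{FDR}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\title{Two-stage false discovery rate control under positive dependence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
The two-stage procedure of Benjamini, Krieger and Yekutieli runs the
Benjamini--Hochberg procedure twice, using the first run to estimate the
number of true null hypotheses. It controls the false discovery rate
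(FDR) for independent p-values, and simulations have suggested that it
also does so under positive dependence. We prove that it does not. For
$m\ge4$ equicorrelated one-sided Gaussian tests with any correlation in
$(0,1)$, the FDR can exceed the nominal level $q$ at every sufficiently
small $q$. Under positive regression dependence in general, control fails
for every $q<1/3$, and three tests suffice at $q=0.05$.

We also find the size of the failure. For each null proportion up to one
half, we determine the worst-case FDR exactly whenever the level is below
an explicit bound. Over all null proportions, the worst case lies between
$4/3$ and $1.382$ times $q/(1+q)$. The bounds allow the two stages to use
different levels. They give an adaptive procedure that is valid under
positive regression dependence and keeps $93.5\%$ of the nominal level
in its second stage. We do not close the gap between $4/3$ and $1.382$,
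and the Gaussian result has no numerical cutoff for $q$.
\end{abstract}

\section{Introduction}

The Benjamini--Hochberg (BH) procedure at level $q$ has FDR at most
$\pi q$, where $\pi$ is the proportion of true null hypotheses. This holds
for independent p-values \citep{bh1995} and under positive dependence
\citep{by2001}. Adaptive procedures estimate $\pi$ and raise the level to
recover the unused factor. A widely used example is the two-stage
procedure of \citet{bky2006}, which we call BKY. Its authors proved FDR
control under independence. In their simulations with positively
correlated normal statistics, it was the only adaptive procedure that
kept control. To our knowledge, it has since been open whether BKY
is valid under the positive dependence condition that suffices for BH.
We answer this question in the negative and find a nearly optimal
correction.

Let $P_1,\ldots,P_m$ be p-values, of which $m_0=\pi m$ are null and satisfy
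$\Prob(P_i\le u)\le u$. At level $\alpha$, BH rejects the $R$ smallest
p-values, where $R$ is the largest $j$ with $P_{(j)}\le j\alpha/m$, or zero
if there is none. These are exactly the p-values at most $R\alpha/m$.
For $0<a<1$ and $0<\gamma\le1$, the \emph{two-stage procedure}
$\mathrm{TS}(a,\gamma)$ is the following.
\begin{enumerate}
\item Run BH at level $\gamma a$, obtaining $R_1$ rejections. If $R_1=m$,
reject everything and put $R_2=m$.
\item Otherwise run BH at level $am/(m-R_1)$ and report its $R_2$
rejections.
\end{enumerate}
Every first-stage rejection is also a final rejection. With $V_2$ the
number of nulls finally rejected, $\FDR=\Expect[V_2/\max(R_2,1)]$. The BKY
procedure at nominal level $q$ is the case
\begin{equation}\label{eq:bky}
 \gamma=1,\qquad a=\frac q{1+q}.
\end{equation}
The p-values are \emph{positively regression dependent on the subset of
nulls} (PRDS) if $\Prob(P\in D\mid P_i=u)$ is nondecreasing in $u$ for every
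null $i$ and every increasing set $D\subseteq[0,1]^m$. One-sided Gaussian
p-values with nonnegative correlations are PRDS \citep{by2001}.

Our first result treats Gaussian statistics with $m$ fixed. We expand the
FDR of BKY as $q\downarrow0$ and find the sign of its leading departure
from $q$ (Theorem~\ref{thm:gauss}). The division by $1+q$ in
\eqref{eq:bky} is a correction of order $q^2$. A pair of nulls with
correlation $\rho>0$ contributes a term of the larger order
$q^{2/(1+\rho)+o(1)}$, and this term can be positive. BKY therefore fails
in the equicorrelated model itself (Corollary~\ref{cor:equi}).

The same pair term shows how to make the failure large. We construct PRDS
p-values for which BKY fails at every $q<1/3$
(Theorems~\ref{thm:three} and~\ref{thm:many}). At $q=0.05$, the FDR is
$0.0529$ with three tests and approaches $0.0635$ with many tests.

Our last result is an upper bound for every PRDS law and every $m$
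(Theorem~\ref{thm:upper}). It matches the construction exactly when
$\pi\le1/2$, and to within four percent over all $\pi$
(Corollary~\ref{cor:sharp}). Rescaling the two levels then restores
finite-sample control.

The method comes from the recent study of the two-sided Gaussian Simes
test by \citet{zhang2026}. That paper writes a rejection probability as the
nominal level, minus a deficit for each pair, plus a remainder that needs
three small p-values, and proves that the pairs dominate at small levels.
It also bounds each test's share of the rejections by a monotone integral
in that test's p-value. We apply both devices to an adaptive procedure
with false nulls present, where a pair produces a gain as well as a
deficit. Section~\ref{sec:related} discusses earlier work, and the proofs
are in the appendices.

\section{Failure at small levels for Gaussian tests}\label{sec:gauss}

Let $Z\sim N_m(\mu,\Sigma)$ with unit variances, and let
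$P_i=\barPhi(Z_i)$, where $\barPhi=1-\Phi$. There are $k=m_0\ge2$ nulls,
with $\mu_i=0$, and $n=m-k\ge1$ alternatives. Write $J_\rho$ for the joint
distribution function of two null p-values whose statistics have
correlation $\rho$. For $1/2\le\eta\le1$, put
\begin{equation}\label{eq:Gamma}
 \Gamma_{k,n}(\eta)=
 \frac n{n+2}\left(\frac km\right)^{\eta}
   \left\{\left(\frac k{k-1}\right)^{\eta}-1\right\}
 -\left\{1-\left(\frac{n+1}{n+2}\right)^{1-\eta}\right\}.
\end{equation}

\begin{theorem}[Small-level expansion]\label{thm:gauss}
Fix $k$, $n$ and $\Sigma$. Suppose that the largest correlation between two
null statistics is $\rho\in(0,1)$, attained by $N$ pairs, and put
$\eta=1/(1+\rho)$. As $q\downarrow0$, uniformly over alternatives with
means at least $4\sqrt{\log(1/q)}$, the BKY procedure has
\begin{equation}\label{eq:expansion}
 \FDR=q+\{cN\,\Gamma_{k,n}(\eta)+o(1)\}\,J_\rho(q,q),
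 \qquad c=\frac2{n+1}\left\{\frac{(n+1)(n+2)}{k^2}\right\}^{\eta}.
\end{equation}
Moreover, $J_\rho(q,q)=q^{2\eta+o(1)}$.
\end{theorem}

\begin{corollary}[Equicorrelated statistics]\label{cor:equi}
Let all correlations equal $\rho$, and let the alternatives be as in
Theorem~\ref{thm:gauss}. The FDR of BKY exceeds $q$ for all sufficiently
small $q$ in each of the following cases:
\begin{enumerate}
\item[(i)] $m\ge4$, $m_0=2$ and $0<\rho<1$;
\item[(ii)] $m=3$, $m_0=2$ and $0<\rho\le1/2$;
\item[(iii)] $2\le m_0<m$, and $\rho$ is positive and below a bound
depending only on $m_0$ and $m$.
\end{enumerate}
\end{corollary}

The corollary does not say how small $q$ must be. In particular, it does
not contradict the Gaussian simulations reported at $q=0.05$.

\subsection{Why a pair can raise the FDR}

Theorem~\ref{thm:gauss} rests on an identity that does not require
normality. Define the thresholds
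\[
 u_0=\frac{(n+1)a}m,\qquad u_1=\frac{(n+1)a}k,\qquad
 u_2=\frac{(n+2)a}k,\qquad u_3=\frac{(n+2)a}{k-1}.
\]
For a bivariate distribution function $J$, put
\begin{equation}\label{eq:Pi}
 \Pi(J)=\frac{2n\{J(u_0,u_3)-J(u_0,u_2)\}}{(n+1)(n+2)}
 -2\left\{\frac{J(u_1,u_2)}{n+1}-\frac{J(u_2,u_2)}{n+2}\right\}.
\end{equation}

\begin{proposition}[Pair decomposition]\label{prop:pair}
Let $k\ge2$, $n\ge1$ and $ma<1$. Suppose that every nonnull p-value is at
most $a/m$, the null p-values are uniform, and each null pair has a
symmetric joint distribution function $J_{ij}$. Then $\mathrm{TS}(a,1)$ has
\[
 \FDR=a+\sum_{i<j}\Pi(J_{ij})+\varepsilon,\qquad
 |\varepsilon|\le k^2\,\Prob\{\text{at least three null p-values are at most }ma\}.
\]
\end{proposition}

The first term in \eqref{eq:Pi} is a gain. One null is falsely rejected
in the first stage, the estimated number of nulls drops from $k$ to $k-1$,
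and a second null then passes the enlarged threshold. The subtracted term
is the pair deficit. It is nonnegative under PRDS, because $J(u,u_2)/u$ is
then nonincreasing in $u$. For Gaussian pairs both terms have the order
of $J_\rho(q,q)$, and they correspond to the two terms of
\eqref{eq:Gamma}.

\section{Failure at conventional levels}\label{sec:block}

The deficit in \eqref{eq:Pi} vanishes if $J(u,v)=uv/\Theta$ near the
origin, while the gain is then proportional to $1/\Theta$. We should
therefore take $\Theta$ as small as possible. This leads to the
\emph{block law} with parameter $\Theta\in(0,1)$. With probability $\Theta$,
the null p-values are independent and uniform on $(0,\Theta)$. Otherwise
they are independent and uniform on $(\Theta,1)$. The nonnull p-values are
uniform on $(0,\gamma a/m)$, independently of each other and of the nulls.

Each null p-value is exactly uniform under the block law, and the vector
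is PRDS. Its density even satisfies the stronger condition
$f(x\vee y)f(x\wedge y)\ge f(x)f(y)$, known as MTP$_2$.

\begin{theorem}[Three tests]\label{thm:three}
Let $m=3$, $m_0=2$ and $0<q<1/2$. Under the block law with $\Theta=3a$,
BKY has
\[
 \FDR=\frac{10}9\cdot\frac q{1+q},
\]
which exceeds $q$ whenever $q<1/9$. For $m\le2$, BKY controls the FDR
under every PRDS law.
\end{theorem}

More tests give a larger excess. For $0<\pi<1$, let $K(\pi,\gamma)$ be the
larger root of
\begin{equation}\label{eq:K}
 K^2-(1+\gamma\pi)K+\gamma\pi^2=0.
\end{equation}
The left side is negative at $K=1$ and positive at $K=1+\gamma\pi$, so
$1<K(\pi,\gamma)<1+\gamma\pi$. In particular,
\[
 K(\pi,1)=\frac{1+\pi+\sqrt{(1-\pi)(1+3\pi)}}2,\qquad
 K\!\left(\frac2{4-\gamma},\gamma\right)=\frac4{4-\gamma}.
\]

\begin{theorem}[Many tests]\label{thm:many}
Fix $\pi\in(0,1)$, and suppose that $aK(\pi,\gamma)\le\pi$. Let
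$1<\theta<K(\pi,\gamma)$. Under the block law with $\Theta=a\theta/\pi$, the
procedure $\mathrm{TS}(a,\gamma)$ has $\liminf\FDR\ge a\theta$ as
$m\to\infty$ and $m_0/m\to\pi$. Consequently, BKY fails to control the FDR
under PRDS for every $q<1/3$.
\end{theorem}

For BKY, take $\pi=2/3$ and $\Theta$ just below $2a$. When the nulls fall
in the lower block, the first stage rejects about a quarter of them. The
estimated null proportion is then about $1/2$ instead of $2/3$. The second
stage runs at a level near $2a$ and rejects everything, so the FDR is
about $(2/3)\cdot2a$.

\section{The worst case under positive dependence}\label{sec:upper}

We now show that no PRDS law is much worse than the block law.

\begin{theorem}[Upper bound]\label{thm:upper}
For every $m$, every PRDS law and every $\zeta\in[0,1)$, the procedure
$\mathrm{TS}(a,\gamma)$ satisfies
\begin{equation}\label{eq:upper}
 \FDR\le a\left[1+\max\left\{\pi(\gamma-\zeta),\
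   \gamma\max_{0\le x\le\pi}\frac{x(1-x)}{1-\zeta x}\right\}\right].
\end{equation}
\end{theorem}

To remove the dependence on $\pi$, define
\[
 \overline K(\gamma)=1+\inf_{0\le\zeta<1}
 \max\left\{\gamma-\zeta,\ \frac{\gamma}{(1+\sqrt{1-\zeta})^2}\right\}.
\]

\begin{corollary}[Worst-case FDR]\label{cor:sharp}
\leavevmode
\begin{enumerate}
\item[(i)] Let $\pi\in(0,1/2]$ be rational, with $aK(\pi,\gamma)\le\pi$. The
supremum of the FDR of $\mathrm{TS}(a,\gamma)$, over all $m$ and all PRDS laws
with $m_0/m=\pi$, equals $aK(\pi,\gamma)$.
\item[(ii)] For all $m$, $\pi$ and PRDS laws,
$\FDR\le a\overline K(\gamma)$. If $a\le1/2$, the supremum of the FDR is at
least $4a/(4-\gamma)$. Both $\overline K(\gamma)$ and $4/(4-\gamma)$ equal
$1+\gamma/4+O(\gamma^2)$ as $\gamma\downarrow0$.
\item[(iii)] For every $q\in(0,1)$, the worst-case FDR of BKY under PRDS
satisfies
\[
 \frac43\cdot\frac q{1+q}\ \le\ \sup\FDR\ \le\
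 \frac{5-\sqrt5}2\cdot\frac q{1+q}.
\]
\end{enumerate}
\end{corollary}

Thus BKY is valid under PRDS for $q\ge0.382$ and invalid for $q<1/3$. At
$q=0.05$, its worst-case FDR is between $0.0634$ and $0.0659$.

\subsection{Corrected levels}

By part~(ii), $\mathrm{TS}(a,\gamma)$ controls the FDR at level $q$ under PRDS
whenever $a\le q/\overline K(\gamma)$. The table gives three choices. Its
second column is the lower bound $4/(4-\gamma)$, so little improvement is
possible within this family.

\begin{center}
\begin{tabular}{@{}ccccc@{}}
\toprule
$\gamma$ & Lower bound & $\overline K(\gamma)$ at most & $\zeta$ used &
Valid choice of $a$\\
\midrule
$1$ & $1.333$ & $1.382$ & $(\sqrt5-1)/2$ & $0.723\,q$\\
$1/2$ & $1.142$ & $1.153$ & $0.347$ & $0.867\,q$\\
$1/4$ & $1.066$ & $1.069$ & $0.181$ & $0.935\,q$\\
\bottomrule
\end{tabular}
\end{center}

The procedure in the last row makes every rejection that BH makes at
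level $q$ once its first stage rejects $6.5\%$ of the hypotheses. Its
second-stage level continues to rise with that fraction.

\subsection{Outline of the proof}

The usual proof for BH gives each rejected null the share $1/R$ of the
false discovery proportion. Here that choice leaves a factor
$m_0/(m-R_1)$, which can be as large as $m_0$. The factor exceeds one only
when the first stage has rejected some nulls. We therefore reduce the
shares of the nulls that are rejected only in the second stage, and
charge the difference to the nulls rejected in the first. The parameter
$\zeta$ sets the amount transferred.

Next fix one null and let its p-value increase. Under PRDS the counts
$(R_1,R_2)$ can be coupled so that both decrease. The null is rejected in
the first stage on an initial interval, then only in the second stage,
and finally not at all. Its expected share is therefore bounded by an
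expression involving just two values of $(R_1,R_2)$. Our shares make that
expression linear-fractional in each variable, so checking endpoints
gives \eqref{eq:upper}.

\section{Related work}\label{sec:related}

\subsection{Adaptive procedures under dependence}

Finite-sample guarantees for adaptive BH procedures were developed mainly
under independence \citep{sts2004,bky2006,gbs2009}. The evidence that BKY
tolerates positive dependence comes from simulations
\citep{bky2006,rsw2008,br2009}, and from a calculation of \citet{br2009}
for identical p-values. \citet{guosarkar2020} give adaptive procedures for
independent blocks of dependent tests. We know of no earlier proof or
disproof of FDR control for BKY under PRDS.

The closest positive results are those of \citet{br2009}, who construct
two-stage procedures that are valid under PRDS. One uses a first stage
that controls the familywise error rate. Another uses a first stage that
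controls the FDR, with levels such as $q/4$ and $q/2$ for the two stages.
Corollary~\ref{cor:sharp} allows $0.433q$ and $0.867q$ at the same ratio,
and supplies a nearly matching lower bound.

A separate line of work seeks uniform improvements of BH
\citep{solari2017,xu2025,ramdas2026}. Our corrected procedures are not
uniform improvements: they use a level below $q$ when the first stage
rejects few hypotheses. The recent counterexamples of
\citet{dobriban2026} and \citet{lei2026} show that BH itself can fail for
correlated Gaussian tests outside PRDS. The examples in
Corollary~\ref{cor:equi} and Section~\ref{sec:block} are all PRDS, so BH is
valid for them and the failure is due to adaptation alone.

\subsection{Sources of the tools}

Proposition~\ref{prop:pair} and the comparison of its pair and triple terms
follow \citet[Appendix~A]{zhang2026}, which treats the Simes test under
the global null. Lemma~\ref{lem:path} extends the monotone integral bound
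of \citet[Appendix~D]{zhang2026} to two thresholds with separate weights.
The one-threshold inequality under PRDS goes back to \citet{by2001} and
\citet{br2008}. Lemma~\ref{lem:tail} is a standard Gaussian tail
calculation; see \citet{ledford1996}. The block law is an ordinal sum of
independence copulas \citep{nelsen2006}. The new ingredients are the gain
term in \eqref{eq:Pi} and the transfer of shares between the two stages.

\section{Concluding remarks}

Positive regression dependence is enough for BH but not for BKY. Two
questions remain. We have not found the exact worst case over all null
proportions, although we expect the constant $4/3$ to be correct. This
leaves the validity of BKY undecided for $1/3\le q<(3-\sqrt5)/2$. We also
do not know whether Gaussian statistics with nonnegative correlations can
make BKY fail at $q=0.05$.

\paragraph{Use of AI.} This paper was written by an AI system. None of the
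proofs relies on a computer calculation.

\section*{How to read the proofs}

The main results are proved in three appendices, as follows.

\begin{center}
\begin{tabular}{@{}>{\raggedright\arraybackslash}p{.33\textwidth}
                   >{\raggedright\arraybackslash}p{.59\textwidth}@{}}
\toprule
Result & Proof and prerequisites\\
\midrule
Gaussian tests (Section~\ref{sec:gauss}) &
Appendix~\ref{app:pair}: the pair decomposition and a tail estimate.\\[.3em]
Block laws (Section~\ref{sec:block}) &
Appendix~\ref{app:block}: the pair decomposition and the law of large
numbers. The statement for $m\le2$ uses Lemma~\ref{lem:path}.\\[.3em]
Upper bounds (Section~\ref{sec:upper}) &
Appendix~\ref{app:upper}: a monotone coupling and unequal shares. The
lower bounds in Corollary~\ref{cor:sharp} use Theorem~\ref{thm:many}.\\
\bottomrule
\end{tabular}
\end{center}

\appendix

\section{The pair decomposition and Gaussian tails}\label{app:pair}

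We first compute the false discovery proportion when one or two null
p-values are small. We then show that all other outcomes are negligible
for Gaussian statistics at small levels.

\begin{proof}[Proof of Proposition~\ref{prop:pair}]
The nonnull p-values lie below every threshold of both stages, so their
exact values do not matter. Every threshold is at most $ma<1$, so a null
p-value above $ma$ can be replaced by one without changing any decision.
Let $H$ be the false discovery proportion. Let $H_i$ and $H_{ij}$ be its
values when all nulls other than $i$, or other than $i$ and $j$, are set
to one. The remainder
\[
 H-\sum_iH_i-\sum_{i<j}(H_{ij}-H_i-H_j)
 =H-\sum_{i<j}H_{ij}+(k-2)\sum_iH_i
\]
has absolute value at most $k^2$. It vanishes when at most two null
p-values are at most $ma$. We take $\varepsilon$ to be its expectation.

Suppose that only null $i$ is retained. If $P_i\le u_0$, it is rejected in
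the first stage. Otherwise $R_1=n$, and the second-stage threshold at rank
$n+1$ is $u_1>u_0$. Hence $H_i=\one\{P_i\le u_1\}/(n+1)$ and
$\Expect H_i=a/k$. These $k$ terms sum to $a$.

Now retain two nulls, with ordered p-values $U\le V$, and write $J=J_{ij}$.
There are three cases. If $V\le(n+2)a/m$, both are rejected in the first
stage, and $V\le u_2$. If $V>(n+2)a/m$ and $U\le u_0$, then $R_1=n+1$. The
smaller p-value is rejected, and the larger is rejected exactly when
$V\le u_3$. In the remaining case $R_1=n$, and the second-stage thresholds
at ranks $n+1$ and $n+2$ are $u_1$ and $u_2$.

Put $E=\{U\le u_0,\ u_2<V\le u_3\}$. The three cases show that both nulls are
rejected on the disjoint union of $\{V\le u_2\}$ and $E$. Exactly one is
rejected on $\{U\le u_1,\ V>u_2\}\setminus E$. By symmetry of $J$,
\[
 \Prob(E)=2\{J(u_0,u_3)-J(u_0,u_2)\},\qquad
 \Prob(U\le u_1,\ V>u_2)=2\{u_1-J(u_1,u_2)\}.
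\]
Therefore
\[
 \Expect H_{ij}=\frac{2\{J(u_2,u_2)+\Prob(E)\}}{n+2}
   +\frac{2\{u_1-J(u_1,u_2)\}-\Prob(E)}{n+1}.
\]
Subtracting $\Expect H_i+\Expect H_j=2u_1/(n+1)$ leaves $\Pi(J)$.
\end{proof}

\begin{lemma}\label{lem:tail}
Fix $\rho\in(0,1)$ and put $\eta=1/(1+\rho)$. As $q\downarrow0$, we have
$J_\rho(q,q)=q^{2\eta+o(1)}$. If $x_q\to x>0$ and $y_q\to y>0$, then
$J_\rho(x_qq,y_qq)/J_\rho(q,q)\to(xy)^\eta$.
\end{lemma}

\begin{proof}
Write $z_u=\barPhi^{-1}(u)$ and $z=z_q$. Mills' ratio gives
$z^2\sim2\log(1/q)$ and $z(z_{x_qq}-z)\to-\log x$. The bivariate normal
density at $(z+s/z,\,z+t/z)$ is
\[
 \frac{e^{-\eta z^2}}{2\pi\sqrt{1-\rho^2}}
 \exp\left\{-\eta(s+t)-\frac{s^2-2\rho st+t^2}{2(1-\rho^2)z^2}\right\},
\]
where $\pi$ has its usual meaning in this proof only. The quadratic form
is nonnegative. Dominated convergence in $(s,t)$ therefore gives
\[
 J_\rho(x_qq,y_qq)\sim
 \frac{e^{-\eta z^2}}{2\pi\sqrt{1-\rho^2}\,\eta^2z^2}\,(xy)^\eta,
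\]
which implies both claims.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gauss}]
Since $2\eta<2$, Lemma~\ref{lem:tail} shows that any term of order $q^2$ is
$o(J_\rho(q,q))$. This applies to $q-a=aq$. A nonnull p-value exceeds
$a/m$ with probability at most
\[
 \barPhi\bigl(4\sqrt{\log(1/q)}-z_{a/m}\bigr)=O(q^2),
\]
because $z_{a/m}^2\sim2\log(1/q)$ and $(4-\sqrt2)^2>4$. Setting the nonnull
p-values to zero thus changes the FDR by $O(q^2)$, and we may apply
Proposition~\ref{prop:pair}.

Let $z=z_{ma}$. The sum of three null statistics has variance at most
$3(1+2\rho)$. All three exceed $z$ with probability at most
\[
 \exp\left\{-\frac{3z^2}{2(1+2\rho)}\right\}=q^{3/(1+2\rho)+o(1)}.
\]
As $3/(1+2\rho)>2/(1+\rho)$, we have $\varepsilon=o(J_\rho(q,q))$. The same
argument for a pair with correlation $\rho'\in(-1,\rho)$ gives
$J_{\rho'}(ma,ma)\le q^{2/(1+\rho')+o(1)}$, and this probability is
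eventually zero if $\rho'=-1$. All the $u_j$ are at most $ma$, so these
pairs are negligible too.

For each of the $N$ remaining pairs, apply Lemma~\ref{lem:tail} to the four
values of $J_\rho$ in \eqref{eq:Pi}, using $a/q\to1$. We have
\[
 \frac{u_0}{u_1}=\frac km,\qquad \frac{u_2}{u_1}=\frac{n+2}{n+1},\qquad
 \frac{u_3}{u_2}=\frac k{k-1},\qquad
 \frac{u_1u_2}{a^2}=\frac{(n+1)(n+2)}{k^2}.
\]
Taking out the factor $2(u_1u_2/a^2)^\eta/(n+1)=c$ gives
$\Pi(J_\rho)/J_\rho(q,q)\to c\,\Gamma_{k,n}(\eta)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:equi}]
It suffices to show that $\Gamma_{k,n}(\eta)>0$. For $k=2$,
\[
 m\,\Gamma_{2,m-2}(\eta)=(m-2)m^{-\eta}(4^\eta-2^\eta)
   -m\{1-(1-1/m)^{1-\eta}\}.
\]
The first term increases with $m$. The subtracted term decreases with $m$,
because $h\mapsto1-(1-h)^{1-\eta}$ is convex and vanishes at zero. For (i),
it is therefore enough to take $m=4$. The function
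\[
 \Gamma_{2,2}(\eta)=\tfrac12(1-2^{-\eta})-1+(3/4)^{1-\eta}
\]
increases with $\eta$, and at $\eta=1/2$ it equals
$(2\sqrt3-\sqrt2-2)/4>0$. For (ii), the function
\[
 \Gamma_{2,1}(\eta)=\tfrac13\{(4/3)^\eta-(2/3)^\eta\}-1+(2/3)^{1-\eta}
\]
also increases with $\eta$. At $\eta=2/3$ it exceeds
$(1.21-0.77)/3-1+0.87>0$. Part (iii) follows from continuity and
$\Gamma_{k,n}(1)>0$.
\end{proof}

\section{Block laws}\label{app:block}

We first verify the properties stated in Section~\ref{sec:block}. Each null
p-value has density one. Given $P_i=u$ for a null $i$, the other nulls are
independent and uniform on $(0,\Theta)$ if $u<\Theta$, and on $(\Theta,1)$
otherwise. The conditional law of the whole vector is thus stochastically
increasing in $u$, which is PRDS. The null density is constant on each of
two cubes and zero elsewhere. Each cube is closed under $\vee$ and
$\wedge$, and every point of the lower cube lies below every point of the
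upper one. This gives MTP$_2$.

\begin{proof}[Proof of Theorem~\ref{thm:three}]
Here $k=2$, $n=1$ and $3a<1$. Proposition~\ref{prop:pair} applies with
$\varepsilon=0$ and $(u_0,u_1,u_2,u_3)=(2a/3,\,a,\,3a/2,\,3a)$. For
$u,v\le3a$ we have $J(u,v)=uv/(3a)$. Hence
\[
 \Pi(J)=\frac13\left(\frac{2a}3-\frac a3\right)
   -2\left(\frac a4-\frac a4\right)=\frac a9,
\]
and $\FDR=10a/9$.

Now let $m\le2$. If $m_0=0$, the FDR is zero. If $m_0=m$, then BKY rejects
something only if its first stage does. This has probability at most $a$,
since BH at level $a$ has FDR at most $a$ under PRDS \citep{by2001}. If
$m_0=1$, the null $P_i$ is rejected only if $P_i\le aR_2$. Apply
Lemma~\ref{lem:path} with $S=R_2$, $\tau_1=0$, $\tau_2=\min(1,aR_2)$ and
$w_1=w_2=1/\max(R_2,1)$. It gives $\FDR\le a$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:many}]
The assumptions give $a<\Theta<1$. Put $t=1-\pi/\theta\in(0,1)$, and
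condition on the event that the nulls lie in $(0,\Theta)$. Let $M$ count the
p-values at most $\gamma at$. By the law of large numbers, $M/m$ converges
in probability to
\[
 1-\pi+\pi\,\frac{\gamma at}{\Theta}
 =t-\frac\pi{\theta^2}\left\{\theta^2-(1+\gamma\pi)\theta+\gamma\pi^2\right\}.
\]
The expression in braces is negative, because $\theta$ lies between the
roots of \eqref{eq:K}. Thus $M\ge tm$ with conditional probability tending
to one. On that event $P_{(M)}\le\gamma at\le\gamma aM/m$, so
$R_1\ge M\ge tm$. Either $R_1=m$, or the second-stage level is at least
$a/(1-t)=\Theta$. All the p-values are below $\Theta$, so in both cases all
are rejected. It follows that $\liminf\FDR\ge\Theta\pi=a\theta$.

For BKY, take $\pi=2/3$, so that $K(\pi,1)=4/3$. The condition
$aK(\pi,1)\le\pi$ holds because $a<1/2$. If $q<1/3$, we may choose
$\theta\in(1+q,4/3)$, and then $a\theta>q$.
\end{proof}

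\section{The upper bound}\label{app:upper}

We bound the expected share of one null for arbitrary weights, then choose
the weights, and finally maximize the bound.

\subsection{One null and two thresholds}

We use the following finite form of the theorem of \citet{strassen1965}.
Let $\nu$ and $\nu'$ be laws on a finite partially ordered set, with
$\nu(U)\ge\nu'(U)$ for every increasing set $U$. Then there are random
elements $X\sim\nu$ and $X'\sim\nu'$ with $X\succeq X'$.

\begin{lemma}\label{lem:path}
Let the p-values be PRDS and let $i$ be a null. Let $S$ be a nonincreasing
function of the p-values, with values in a finite partially ordered set.
On that set, let $0\le\tau_1\le\tau_2\le1$ be nondecreasing functions, and let
$w_1,w_2\ge0$ be arbitrary functions. Then
\begin{multline}\label{eq:path}
 \Expect\bigl[w_1(S)\one\{P_i\le\tau_1(S)\}
   +w_2(S)\one\{\tau_1(S)<P_i\le\tau_2(S)\}\bigr]\\
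 \le\max_{s\succeq s',\ \tau_2(s')>0}
 \bigl[\tau_1(s)\{w_1(s)-w_2(s')\}_++\tau_2(s')w_2(s')\bigr],
\end{multline}
where an empty maximum is zero.
\end{lemma}

\begin{proof}
The finitely many values of $\tau_1$ and $\tau_2$ cut $(0,1]$ into intervals,
each open on the left and closed on the right. Discard those to which
$P_i$ gives probability zero. List the rest in increasing order as
$I_1,I_2,\ldots$, with right endpoints $e_1,e_2,\ldots$, and put
$p_j=\Prob(P_i\in I_j)$. By PRDS, the law of $S$ given $P_i\in I_j$ is
stochastically nonincreasing in $j$. Applying Strassen's theorem to
consecutive laws gives a random chain $S_1\succeq S_2\succeq\cdots$ with
these marginals. The left side of \eqref{eq:path} is the expectation of
\[
 \Lambda=\sum_jp_j\bigl[w_1(S_j)\one\{e_j\le\tau_1(S_j)\}
   +w_2(S_j)\one\{\tau_1(S_j)<e_j\le\tau_2(S_j)\}\bigr].
\]

Fix a realization of the chain. Since $e_j$ increases and the thresholds do
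not, the first indicator is one exactly on an initial range $j\le j_1$. The
second is one exactly on a range $j_1<j\le j_2$. For $h=1,2$, put
$\ell_h=\sum_{j\le j_h}p_j$. Since $P_i$ is a valid null p-value,
\[
 \ell_h\le e_{j_h}\le\tau_h(S_{j_h})\le\tau_h(S_j)\qquad(1\le j\le j_h).
\]
Suppose that both ranges are nonempty. Let $s$ be the state with the
largest $w_1$ in the first range, and $s'$ the state with the largest $w_2$
in the second. Then $s\succeq s'$, $\tau_2(s')>0$, and
\[
 \Lambda\le\ell_1w_1(s)+(\ell_2-\ell_1)w_2(s')
 \le\tau_1(s)\{w_1(s)-w_2(s')\}_++\tau_2(s')w_2(s').
\]
If only the first range is nonempty, then $\Lambda\le\tau_1(s)w_1(s)$, which
is at most the bracket in \eqref{eq:path} at $(s,s)$. If only the second is
nonempty, then $\Lambda\le\tau_2(s')w_2(s')$, which is at most the bracket at
$(s',s')$. If both are empty, then $\Lambda=0$.
\end{proof}

\subsection{Unequal shares}

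\begin{proof}[Proof of Theorem~\ref{thm:upper}]
We may assume $\pi>0$. Lowering a p-value cannot decrease $R_1$. Hence it
cannot decrease the second-stage level or $R_2$. The state $S=(R_1,R_2)$ is
therefore nonincreasing in the p-values. Its values lie in
$\{0\le R_1\le R_2\le m\}$, ordered coordinatewise. Write
\[
 x=1-\frac{R_1}m,\qquad r=\frac{R_2}m,\qquad
 \tau_1=\gamma a(1-x),\qquad \tau_2=\min\left\{1,\frac{ar}x\right\},
\]
with $\tau_2=1$ when $x=0$. Thus $x$ is the estimated null proportion, and
$1-x\le r\le1$. Stage $h$ rejects exactly the p-values at most $\tau_h$. Both
thresholds are nondecreasing in $S$, and $\tau_1\le\tau_2$.

\paragraph{The weights.}
Put $d(x)=1-\zeta x>0$ and
\[
 b(x)=\begin{cases}\dfrac{d(\pi)}{\pi d(x)},&x<\pi,\\[1.5ex]
                   1/x,&x\ge\pi,\end{cases}
 \qquad
 g(x)=\begin{cases}\dfrac1{\pi d(x)},&x<\pi,\\[1.5ex]
                   0,&x\ge\pi.\end{cases}
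\]
Direct calculation gives, for every $x\in[0,1]$,
\begin{equation}\label{eq:bg}
 \pi b(x)\le1,\qquad 1-xb(x)=(\pi-x)g(x)\ge0.
\end{equation}
For $r>0$, define
\[
 w_1=\frac{1+(r-1+x)g(x)}r,\qquad w_2=\frac{xb(x)}r,
\]
and put $w_1=w_2=0$ for $r=0$.

Let $v_1$ and $v_2$ be the numbers of nulls rejected in the two stages,
divided by $m$. The nulls left after the first stage are among the $xm$
unrejected hypotheses, so $v_1\ge\pi-x$. The second stage adds
$(r-1+x)m$ rejections, so $v_2-v_1\le r-1+x$. For $r>0$, these facts and
\eqref{eq:bg} give
\[
 r\{v_1w_1+(v_2-v_1)w_2\}
 =v_2+g(x)\{v_1(r-1+x)-(v_2-v_1)(\pi-x)\}\ge v_2.
\]
Indeed, the last braces are nonnegative when $x<\pi$, and $g(x)=0$
otherwise. The false discovery proportion $v_2/r$ is therefore at most
\[
 v_1w_1+(v_2-v_1)w_2
 =\frac1m\sum_{i\text{ null}}
  \bigl[w_1\one\{P_i\le\tau_1\}+w_2\one\{\tau_1<P_i\le\tau_2\}\bigr].
\]
Apply Lemma~\ref{lem:path} to each null, and note that $\tau_2w_2\le ab(x)$,
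including at $x=0$. We obtain $\FDR\le a\max T$, where
\[
 T=\gamma\pi(1-x)\{w_1(x,r)-w_2(y,r')\}_++\pi b(y).
\]
The maximum is over pairs of states $(x,r)$ and $(y,r')$ with $x\le y$ and
$0<r'\le r$.

\paragraph{Reduction to endpoints.}
Let $K_*\ge1$ denote the bracket in \eqref{eq:upper}. We show that
$T\le K_*$. If the positive part vanishes, then $T\le1$ by \eqref{eq:bg}.
This covers $x\ge\pi$, where $w_1(x,r)=1/r\le1/r'=w_2(y,r')$. We may
therefore assume $x<\pi$ and drop the positive part.

Replacing $r'$ by $r$ can only increase $T$. If $y>\pi$, replacing $y$ by
$\pi$ leaves $yb(y)=1$ unchanged and increases $b(y)$. So we may also
assume $x\le y\le\pi$. By \eqref{eq:bg},
\[
 T\le\frac{\gamma(1-x)}r
   \left\{\frac{\pi-y}{d(y)}+\frac{r-1+x}{d(x)}\right\}+\frac{d(\pi)}{d(y)}.
\]
The right side is affine in $1/r$, so it is largest at $r=1-x$ or $r=1$. Its
values there are
\[
 T_1=\frac{\gamma(\pi-y)+d(\pi)}{d(y)},\qquad
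 T_2=\frac{\gamma x(1-x)}{d(x)}+\frac{\gamma(1-x)(\pi-y)+d(\pi)}{d(y)}.
\]

A ratio of affine functions with positive denominator is monotone. Hence
$T_1$ lies between its values at $y=0$ and $y=\pi$. These are
$1+\pi(\gamma-\zeta)$ and $1$, both at most $K_*$.

For fixed $x$, the quantity $T_2$ is likewise monotone in $y\in[x,\pi]$. At
$y=\pi$ it equals $1+\gamma x(1-x)/d(x)\le K_*$. At $y=x$ it equals
\[
 \frac{\gamma\pi(1-x)+d(\pi)}{d(x)}.
\]
This is monotone in $x\in[0,\pi]$, with endpoint values
$1+\pi(\gamma-\zeta)$ and $1+\gamma\pi(1-\pi)/d(\pi)$. Both are at most
$K_*$, which completes the proof.
\end{proof}

\subsection{Choice of the parameter}

\begin{proof}[Proof of Corollary~\ref{cor:sharp}]
Put $\psi(x)=x(1-x)/(1-\zeta x)$. Its derivative has the sign of
$1-2x+\zeta x^2$. On $[0,1]$, the function $\psi$ therefore increases up to
$x_*=1/(1+\sqrt{1-\zeta})\ge1/2$ and then decreases. Its maximum is
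$\psi(x_*)=x_*^2$.

For (i), let $\kappa=K(\pi,\gamma)-1\in(0,\gamma\pi)$ and
$\zeta=\gamma-\kappa/\pi\in(0,1)$. The first term of the maximum in
\eqref{eq:upper} equals $\kappa$. Since $\pi\le1/2$, the second equals
\[
 \gamma\psi(\pi)=\frac{\gamma\pi(1-\pi)}{1-\gamma\pi+\kappa}=\kappa,
\]
where the last equality is a rearrangement of \eqref{eq:K}. Thus
$\FDR\le aK(\pi,\gamma)$. Theorem~\ref{thm:many} with
$\theta\uparrow K(\pi,\gamma)$ gives the matching lower bound.

For (ii), substitute $\psi\le x_*^2$ and $\pi\le1$ in \eqref{eq:upper} to get
$\FDR\le a\overline K(\gamma)$. For the lower bound, apply
Theorem~\ref{thm:many} with $\pi=2/(4-\gamma)$. Its condition
$aK(\pi,\gamma)\le\pi$ then reads $a\le1/2$. The two bounds together imply
$\overline K(\gamma)\ge4/(4-\gamma)$. Taking $\zeta=3\gamma/4$ gives
$\overline K(\gamma)\le1+\gamma/4+O(\gamma^2)$.

For (iii), take $\gamma=1$ and $\zeta=(\sqrt5-1)/2$. Then
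$\sqrt{1-\zeta}=\zeta$, and both $1-\zeta$ and $(1+\zeta)^{-2}$ equal
$(3-\sqrt5)/2$. Hence $\overline K(1)\le(5-\sqrt5)/2$. Since
$q/(1+q)<1/2$, part (ii) gives both inequalities. The other rows of the
table in Section~\ref{sec:upper} follow by substituting the listed values
of $\zeta$ in the definition of $\overline K$.
\end{proof}

\end{document}
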